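\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\tilde{\mathcal{O}}}
\newcommand{\eps}{\epsilon}
\newcommand{\dm}{\mathrm{d}_{\MMM}}
\newcommand{\df}{\mathrm{d}_{dF}}
\newcommand{\dtw}{\mathrm{dtw}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\algobox}[2]{\begin{center}\fbox{\parbox{0.95\textwidth}{\textbf{#1}#2}}\end{center}}

\title{Near-optimal data structures for short time warping queries}
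\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how far a curve with $m$ vertices can be compressed if it will only be compared with
query curves of $k\ll m$ vertices. For the discrete Fr\'echet distance, Driemel, Psarros and Schmidt
gave $(1+\eps)$-approximate distance oracles whose size is independent of $m$ but exponential in $k$.
They left open whether dynamic time warping (DTW) has any sublinear oracle.

We show that DTW has oracles of size near-linear in $k$, and we determine their size up to
logarithmic factors in every fixed dimension. Every curve in $\RR^d$ can be replaced by a curve with
$\Ot(k\min\{\sqrt d/\eps,\,1/\eps^2\})$ runs of equal vertices, independently of $m$, such that the
cost of \emph{every} alignment with \emph{every} query is preserved within a factor $1+\eps$. For
constant $d$, the resulting oracle has size $\Ot(k/\eps)$ and query time $\Ot(k^2/\eps)$, and it can be
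maintained in a stream. For $k\ge\mathrm{polylog}(1/\eps)$ we prove that $\tilde\Omega(k/\eps)$ bits are
necessary, even on the line. The same method approximates DTW within $1+\eps$ in any metric space in
time $\Oh(m)+\Ot(k^2/\eps^2)$, in place of the $\Oh(mk)$ of the dynamic program. Nothing comparable
is possible for the discrete Fr\'echet distance: in the Euclidean plane, every constant approximation
factor below~$3$ requires $2^{\Omega(k)}$ bits.
\end{abstract}

\section{Introduction}

A recorded trajectory or time series is often far longer than the patterns with which it is later
compared. In that situation one would like to discard the recording and keep a summary from which
the distance to any short pattern can be estimated. Such a summary is called a \emph{distance oracle}.
The two standard distances for this task are the discrete Fr\'echet distance and dynamic time warping
(DTW). Both align two point sequences monotonically. The first charges the longest distance between
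aligned points, and the second charges the sum of these distances.

Driemel, Psarros and Schmidt~\cite{DPS19} initiated the study of small oracles for short queries. Their
starting hypothesis was that queries with $k$ vertices should allow a proportionally small data
structure, whatever the length $m$ of the input. For the discrete Fr\'echet distance they removed the
dependence on $m$, but their $(1+\eps)$-approximate oracle tabulates answers and has size exponential
in $k$. So does the improved oracle of Filtser and Filtser~\cite{FF23}. For DTW, they observed that
their streaming framework would apply, but they knew of no sublinear oracle to put into it. One
obstacle is that DTW violates the triangle inequality, so a curve close to the input need not be a good
substitute for it.

In this paper we settle the hypothesis for both distances. It holds for DTW: in fixed dimension the
space needed for a $(1+\eps)$-approximation is $k/\eps$, up to logarithmic factors. It fails for the
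discrete Fr\'echet distance in the plane as soon as the approximation factor is a constant below~$3$.
Our summary for DTW is itself a curve. It is computed in one pass, it is closed under concatenation,
and it yields a faster algorithm for approximating the distance of a single pair of curves.

\subsection{Preliminaries}

Let $(\MMM,\dm)$ be a metric space in which a distance can be evaluated in constant time. In
Euclidean $\RR^d$ an evaluation takes time $\Oh(d)$. We use the real RAM with access to uniform and
Gaussian random numbers. A \emph{curve} is a finite sequence of points, and $\circ$ denotes
concatenation. Throughout, $\eps,\delta\in(0,1)$, and $\Ot$ hides factors polylogarithmic in $k$, $d$,
$1/\eps$ and $1/\delta$, but not in $m$.

\begin{definition}[Traversal, DTW, discrete Fr\'echet distance]
A \emph{traversal} $T$ of $P=p_1,\dots,p_m$ and $Q=q_1,\dots,q_k$ is a sequence of \emph{cells}
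$(i,j)$ that leads from $(1,1)$ to $(m,k)$ in steps $(1,0)$, $(0,1)$ and $(1,1)$. We set
\[
\cost(P,Q,T)=\sum_{(i,j)\in T}\dm(p_i,q_j),\qquad \dtw(P,Q)=\min_T\cost(P,Q,T),
\]
and $\df(P,Q)=\min_T\max_{(i,j)\in T}\dm(p_i,q_j)$.
\end{definition}

A \emph{run} $x^w$ consists of $w\ge1$ copies of a point $x$ and is stored as the pair $(x,w)$. A curve
\emph{with $N$ runs} is a curve given as a concatenation of $N$ runs. Consecutive runs may use the same
point.

\begin{definition}[Sketch]
Let $U\subseteq\MMM$. A curve $S$ of the same length as $P$ is an \emph{$\eps$-sketch of $P$ for $U$} if,
for every curve $Q$ with at most $k$ vertices, all in $U$, and for every traversal $T$ of $P$ and $Q$,
\[
e^{-\eps}\cdot\cost(P,Q,T)\le\cost(S,Q,T)\le e^{\eps}\cdot\cost(P,Q,T).
\]
We omit $U$ if $U=\MMM$. The value of $k$ is fixed throughout.
\end{definition}

An $\eps_2$-sketch of an $\eps_1$-sketch is an $(\eps_1+\eps_2)$-sketch. The definition concerns all
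traversals, so a sketch also preserves variants of DTW that restrict the admissible traversals.

A \emph{$c$-approximate oracle} for $P$ answers a query $Q$ with at most $k$ vertices, without access
to $P$, by a value between the distance and $c$ times the distance. If $S$ is an $(\eps/3)$-sketch, then
returning $e^{\eps/3}\dtw(S,Q)$ is a $(1+\eps)$-approximate oracle, because $e^{2\eps/3}\le1+\eps$. A
randomized oracle is \emph{weak} if it answers each fixed query correctly with probability at least
$2/3$. It is \emph{strong} if, with probability at least $2/3$, it answers all queries correctly.

\subsection{Previous work}

\begin{table}[t]\centering\small
\renewcommand{\arraystretch}{1.2}
\caption{Distance oracles for an input with $m$ vertices and queries with $k$ vertices, in constant
dimension $d$. Space is in words unless stated otherwise.}\label{tab:overview}
\begin{tabular}{|c|c|c|c|l|}\hline
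Distance & Space & Query & Approx. & Comments\\\hline\hline
$\df$ & $\Oh(k)$ & $\Oh(k^2)$ & $3$ & \cite{DPS19}, using \cite{BJWYZ08}\\
$\df$ & $\Oh((k\log(1/\eps)\eps^{-d})^k)$ & $\Oh(k^2+\log(1/\eps))$ & $1+\eps$ & \cite{DPS19}\\
$\df$ & $\Oh(1/\eps)^{kd}\log(1/\eps)$ & $\Ot(k)$ & $1+\eps$ & streaming, \cite{FF23}\\
$\dtw$ & $\Oh(m)$ & $\Oh(mk)$ & $1$ & stores the input\\\hline\hline
$\dtw$ & $\Ot(k/\eps)$ & $\Ot(k^2/\eps)$ & $1+\eps$ & Thm.~\ref{thm:oracle}\\
$\dtw$ & $\tilde\Omega(k/\eps)$ bits & any & $1+\eps$ & $d=1$, Thm.~\ref{thm:lbdtw}\\
$\df$ & $2^{\Omega(k\sqrt\eta)}$ bits & any & $3-\eta$ & $d=2$, Thm.~\ref{thm:lbfrechet}\\\hline
\end{tabular}
\end{table}

Table~\ref{tab:overview} lists the known oracles. For the discrete Fr\'echet distance, an optimal
simplification with $k$ vertices gives the factor $3$. Driemel, H\"ockendorff, Psarros and
Sohler~\cite{DHPS25} shorten a time series to a length that depends only on $k$ and $\eps$, while
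approximately preserving its Fr\'echet distance to short queries. Driemel and Psarros~\cite{DP20} proved
an exponential space bound for oracles with a constant number of cell probes, in logarithmic dimension
and for factors below $\sqrt{3/2}$. Blank~\cite{Bla26} showed under the Orthogonal Vectors Hypothesis
that time $\Oh((mk)^{1-\gamma})$, for constant $\gamma>0$, does not allow a constant factor below $2$ on
the line or below $1+\sqrt2$ in the Euclidean plane. She also gave a $2$-approximate oracle of size
$\Oh(k)$ on the line.

For DTW, Braverman et al.~\cite{BCKWY19} showed that an $\alpha$-approximation for queries as long as the
input takes $m/\alpha$ bits of one-way communication, up to logarithmic factors. Conradi et
al.~\cite{CKPR24} use simplifications for clustering under DTW, and their approximation factors grow with
the length of the curves. We know of no earlier $(1+\eps)$-approximate oracle of size sublinear in $m$.
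Computing DTW exactly takes time $(mk)^{1-o(1)}$ unless the Strong Exponential Time Hypothesis fails, also
for curves of very different lengths~\cite{BK15}. Faster algorithms are known for restricted classes of
curves~\cite{AFPY16}, for small distances or polynomial approximation factors~\cite{Kus19}, and for curves
with few runs~\cite{BGMW24}. See~\cite{Wan26} for recent work on the hardness of approximation.

The closest relatives of our sketch are two kinds of coresets. Coresets for
$k$-segmentation~\cite{RVFFR14} estimate the squared error of a function with $k$ prescribed pieces, and
they exploit that few parts of a fine partition are cut by the pieces. For $k=1$, our problem is that of a
$1$-median coreset, for which Huang et al.~\cite{HHHW23} obtained the size $\Ot(\sqrt d/\eps)$ by
discrepancy methods.

\subsection{Our results}

\subsubsection{Distance oracles}

Our main result is the following theorem. It is proved in Section~\ref{sec:oracle}.

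\begin{theorem}\label{thm:oracle}
Let $P$ be a curve with $m$ vertices (or $m$ runs) in Euclidean $\RR^d$, and let
$L=\log_2(2kd/(\eps\delta))$. In time $\Oh(dm)+k\,(2dL/\eps)^{\Oh(1)}$ one can compute a curve $S$ with
\[
N\in\Oh\Bigl(k\cdot\min\Bigl\{\frac{\sqrt d\,L^2}{\eps},\ \frac{L}{\eps^2}\Bigr\}\Bigr)
\]
runs, on vertices of $P$, that is an $\eps$-sketch of $P$ with probability at least $1-\delta$. Hence there
is a strong $(1+\eps)$-approximate DTW oracle with space $\Oh(dN)$ and query time $\Oh(Nk(d+\log k))$.
\end{theorem}

In Section~\ref{sec:streaming} we maintain the sketch in a stream of unknown length.

\begin{theorem}\label{thm:stream}
There is a one-pass algorithm for curves in $\RR^d$ with the following properties, where $m$ is the number
of points read so far and $L=\log_2(2kdm/(\eps\delta))$. It stores a curve with
$k\min\{\sqrt d/\eps,1/\eps^2\}\,(2L)^{\Oh(1)}$ runs, uses $(2dL/\eps)^{\Oh(1)}$ further words, and spends
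amortized time $(2dL/\eps)^{\Oh(1)}$ per point. With probability at least $1-\delta$, the stored curve is at
all times an $\eps$-sketch of the points read so far.
\end{theorem}

For a single pair of curves no assumption on the metric is needed.

\begin{theorem}\label{thm:algo}
Let $P$ and $Q$ be curves with $m$ and $k\le m$ vertices in any metric space. In time
\[
\Oh\bigl(m+k^2\eps^{-2}\log(2k)\log(2k/(\eps\delta))\bigr)
\]
one can compute a traversal that has cost at most $(1+\eps)\,\dtw(P,Q)$ with probability at least $1-\delta$.
\end{theorem}

For constant $\eps$ and $\delta$ this is linear time when $k\le\sqrt m/\log m$. It is polynomially faster than
$mk$ when $k=m^\alpha$ for any fixed $0<\alpha<1$. By the results quoted above, and under the respective
hypotheses, such a speed-up is impossible for exact DTW and for the $(1+\eps)$-approximate Fr\'echet distance.

\subsubsection{Techniques I}

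We never compare the input with a simplification. Instead we repeatedly move the boundary between two
adjacent runs to the left or to the right, by the length of the shorter run. One of the two directions deletes
a run. This keeps the length of the curve, so the same traversal can be evaluated before and after the move.
Unless the traversal advances on the query near that boundary, the two directions change its cost by exactly
opposite amounts. We only move the boundaries at which the possible change is small, and the remaining
boundaries certify that every traversal is expensive in comparison. One round of moves removes a tenth of
the runs. Its error is the discrepancy of the chosen directions over $k$ intervals.

Halving by low-discrepancy signs is a classical idea~\cite{CM96,PT20,HHHW23}. Random signs give the bound
$k/\eps^2$. For the bound $k/\eps$ we write the cost changes as inner products of short vectors, using random
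projections and a dyadic decomposition. This factorization does not depend on the spread of the points. We
then choose the signs with the self-balancing walk of Alweiss, Liu and Sawhney~\cite{ALS21}.

\subsubsection{Lower bounds}

Theorem~\ref{thm:oracle} is tight up to logarithmic factors in every fixed dimension, and its dimension-free
bound is tight for sketches on input vertices. The next two theorems are proved in Section~\ref{sec:lower}.

\begin{theorem}\label{thm:lbdtw}
There is a constant $C$ such that the following holds.
\begin{enumerate}
\item[(i)] If $k\ge C\log_2^3(2/\eps)$, every weak $(1+\eps)$-approximate DTW oracle on the line needs
$\Omega\bigl(k/(\eps\log(k/\eps))\bigr)$ bits. This holds for curves of length $\Oh(k/\eps)$ with integer
coordinates in $\Oh(\log(k/\eps))$.
\item[(ii)] If $\eps\le1/C$ and $d=\lfloor1/(17\eps^2)\rfloor$, every strong $(1+\eps)$-approximate DTW oracle in
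$\RR^d$ needs $\Omega(k/\eps^2)$ bits, and some curve has no $(\eps/3)$-sketch on its own vertices with fewer than
$\Omega\bigl(k/(\eps^2\log(k/\eps))\bigr)$ runs.
\end{enumerate}
\end{theorem}

For the discrete Fr\'echet distance, the factor $3$ of a plain simplification cannot be improved in
subexponential space, whatever the query time.

\begin{theorem}\label{thm:lbfrechet}
There is a constant $C$ such that, for $0<\eta\le1$ and $k\ge C/\sqrt\eta$, every weak $(3-\eta)$-approximate
oracle for the discrete Fr\'echet distance in the Euclidean plane needs $2^{\Omega(k\sqrt\eta)}$ bits.
\end{theorem}

The two distances are the ends of a family. For an integer $z\ge1$ let
$\dtw_z(P,Q)=\min_T(\sum_{(i,j)\in T}\|p_i-q_j\|^z)^{1/z}$. This tends to $\df(P,Q)$ as $z\to\infty$, and $z=2$ is
common in practice. Section~\ref{sec:exponents} shows that the exponential cost comes from the exponent $z$.

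\begin{theorem}\label{thm:exponent}
For every integer $z\ge1$ there is a strong $(1+\eps)$-approximate $\dtw_z$ oracle in $\RR^d$ that stores a curve
with $k\,d\,(2z/\eps)^{\Oh(z)}\log(2kd)$ runs. If $\min\{z,k\}$ exceeds a suitable constant, every weak
$2$-approximate $\dtw_z$ oracle in the plane needs $2^{\Omega(\min\{z,k\})}$ bits.
\end{theorem}

\subsubsection{Techniques II}

The bounds for weak oracles are reductions from the indexing problem. For DTW, the query addresses one bit of
the input through a subsequence of logarithmic length, in the spirit of Bringmann and Chaudhury~\cite{BC18}.
Repeating the vertices of the query makes this one bit visible in the total cost. For the Fr\'echet distance we
use curves that wind around a circle, as Blank~\cite{Bla26} does in her conditional lower bound. With finely
sampled full turns, a distance below $3-\eta$ forces the query to occur as an exact pattern in the input.

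\section{A distance oracle of size near-linear in $k$}\label{sec:oracle}

\subsection{One round of compaction}

Let $P$ be a curve with $N\ge16k$ runs. We pair the first run with the second, the third with the fourth, and so
on. For a pair $x^s\circ y^t$, let $w=\min\{s,t\}$. The \emph{window} of the pair consists of the last $w$ positions
of the left run and the first $w$ positions of the right run, so it reads $x^w\circ y^w$. The \emph{weight} of the
pair is $w\cdot\dm(x,y)$. The windows of different pairs are disjoint.

\algobox{\texttt{compact}($P$)}{
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Select the $n=\lfloor N/4\rfloor$ pairs of least weight. Let their windows be $x_i^{w_i}\circ y_i^{w_i}$,
$i=1,\dots,n$, in the order of the curve, and let $\tau$ be their largest weight.
\item Choose signs $\sigma\in\{-1,+1\}^n$.
\item Overwrite window $i$ with $x_i$ if $\sigma_i=+1$, and with $y_i$ if $\sigma_i=-1$. Use $-\sigma$ in place of
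$\sigma$ if that deletes more runs.
\end{enumerate}}

Overwriting a window moves the boundary between two runs and creates no new run. For each selected pair, at least
one of the two signs deletes a run. Therefore at least $n/2$ runs are deleted, and at most $0.9N$ remain. Apart from
step~2, a round takes $\Oh(N)$ time and distance evaluations. If $\tau=0$ the curve does not change, so we assume
$\tau>0$. Define
\[
f_i(q)=w_i\bigl(\dm(x_i,q)-\dm(y_i,q)\bigr),\qquad\text{so that }|f_i(q)|\le\tau\text{ for all }q.
\]
Divide $1,\dots,n$ into at most $k$ \emph{groups} of at most $g=\lceil n/k\rceil\le N/k$ consecutive indices. The
\emph{discrepancy} of $\sigma$ on $U$ is the supremum of
\[
\frac1\tau\Bigl|\sum_{i\in I}\sigma_if_i(q)\Bigr|
\]
over all $q\in U$ and all $n$ sets $I$ that are a nonempty prefix of a group. It is the same for $\sigma$ and $-\sigma$.

\begin{lemma}\label{lem:round}
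Suppose that $\sigma$ has discrepancy at most $D$ on $U$, where $D\ge1$ and $120kD/N\le1$. Then the output $P'$ of
\texttt{compact} is a $(120kD/N)$-sketch of $P$ for $U$.
\end{lemma}

\begin{proof}
Fix a query $Q$ with at most $k$ vertices in $U$ and a traversal $T$. Call a pair, selected or not, \emph{cut} if $T$
matches its window to at least two indices of $Q$. A cut window contains both ends of a step of $T$ that advances on
$Q$. Hence fewer than $k$ pairs are cut. In an uncut window every position lies in exactly one cell of $T$, and these
cells share one index of $Q$.

\emph{The cost is large.} An uncut window $x^w\circ y^w$ that is matched to $q$ contributes
$w(\dm(x,q)+\dm(y,q))$ to the cost, which is at least its weight. At least $n\ge4k$ pairs are not selected. They have
weight at least $\tau$, and at least $n/2$ of them are uncut. So
\begin{equation}\label{eq:costlarge}
\cost(P,Q,T)\ge n\tau/2 .
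\end{equation}

\emph{Cut pairs.} For a selected pair $i$, only one half of the window changes. These $w_i$ positions lie in $w_i+e_i$
cells of $T$, where $e_i$ counts the steps $(0,1)$ at these positions, and $\sum_ie_i<k$. The cost of each such cell
changes by at most $\dm(x_i,y_i)\le\tau/w_i\le\tau$. Thus the cut pairs together change the cost by at most $2k\tau$.

\emph{Uncut pairs.} If the selected pair $i$ is uncut and matched to $q_j$, it changes the cost by exactly
$\sigma_if_i(q_j)$. Since $T$ is monotone, the indices $i$ of the uncut pairs matched to index $j$ form an interval.
The group boundaries divide these at most $k$ disjoint intervals into at most $2k$ pieces. Each piece is the difference
of two prefixes of a group. Thus the uncut pairs together change the cost by at most $4kD\tau$.

The total change is at most $6kD\tau$. By \eqref{eq:costlarge} and $n\ge N/5$, this is at most
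$(60kD/N)\cost(P,Q,T)$. Finally, $e^{-2x}\le1-x$ and $1+x\le e^{2x}$ for $0\le x\le1/2$.
\end{proof}

We call \texttt{compact} until the number of runs is at most a target $N^*\ge16k$. A round that starts with $N$ runs is
allowed to fail with probability $\delta/N^2$. The rounds have distinct values $N\ge16$, so the total failure probability
is below $\delta$. The errors are dominated by the last round.

\begin{observation}\label{obs:sum}
Suppose that a round that starts with $N$ runs produces an $E(N)$-sketch of its input, and that $E(N)N^\beta$ is
non-increasing for $N\ge N^*$, where $0<\beta\le1$. Then the final curve is an $\Oh(E(N^*)/\beta)$-sketch of the original one.
\end{observation}

\begin{proof}
The $s$-th round before the last one starts with more than $0.9^{-s}N^*$ runs. So the errors add up to at most
$E(N^*)\sum_{s\ge0}0.9^{\beta s}$.
\end{proof}

\subsection{Random signs}

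\begin{lemma}\label{lem:random}
With probability at least $1-\delta$, independent uniform signs have discrepancy
\begin{enumerate}
\item[(i)] at most $\sqrt{2g\ln(2n|U|/\delta)}$ on any fixed finite set $U$ in any metric space, and
\item[(ii)] $\Oh(\sqrt{g\log(n/\delta)})$ on all of Euclidean $\RR^d$, for any $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Hoeffding's inequality and a union bound over the $n$ prefixes and the points of $U$.

For (ii), fix a prefix $I$ and let $F(\sigma)=\sup_q|\sum_{i\in I}\sigma_if_i(q)|$. For a standard Gaussian vector $\gamma$
we have $\|x\|=\sqrt{\pi/2}\;\Ex_\gamma|\ip\gamma x|$. With $\alpha_i=\ip\gamma{x_i}$ and $\beta_i=\ip\gamma{y_i}$, this gives
\[
F(\sigma)\le\sqrt{\pi/2}\;\Ex_\gamma\sup_{t\in\RR}\Bigl|\sum_{i\in I}\sigma_iw_i\bigl(|\alpha_i-t|-|\beta_i-t|\bigr)\Bigr| .
\]
For fixed $\gamma$, the inner sum is a bounded piecewise linear function of $t$. Its absolute value is therefore maximal at
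one of the at most $2g$ values $\alpha_i,\beta_i$. For each of them, the coefficient of $\sigma_i$ is at most
$w_i|\alpha_i-\beta_i|$ in absolute value. The standard bound on the maximum of subgaussian variables, followed by Jensen's
inequality, yields
\[
\Ex_\sigma F\le\sqrt{\pi\ln(4g)}\;\Ex_\gamma\Bigl(\sum_{i\in I}w_i^2(\alpha_i-\beta_i)^2\Bigr)^{1/2}
\le\sqrt{\pi\ln(4g)}\,\Bigl(\sum_{i\in I}w_i^2\|x_i-y_i\|^2\Bigr)^{1/2}\le\tau\sqrt{\pi g\ln(4g)} .
\]
Changing one sign changes $F$ by at most $2\tau$. By McDiarmid's inequality, $F$ exceeds its mean by more than
$\tau\sqrt{2g\ln(n/\delta)}$ with probability at most $\delta/n$. A union bound over the prefixes completes the proof.
\end{proof}

\begin{corollary}\label{cor:random}
From a curve with $m$ runs one can compute, with $\Oh(m)$ time and distance evaluations, a curve that with probability at
least $1-\delta$ is
\begin{enumerate}
\item[(i)] an $\eps$-sketch for a fixed finite set $U$ in any metric space, with
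$\Oh(k\eps^{-2}\log(2k|U|/(\eps\delta)))$ runs, or
\item[(ii)] an $\eps$-sketch for all of $\RR^d$, with $\Oh(k\eps^{-2}\log(2k/(\eps\delta)))$ runs.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $u=|U|$ in case (i) and $u=1$ in case (ii). By Lemmas~\ref{lem:round} and~\ref{lem:random} and $g\le N/k$, we can take
$E(N)=C\sqrt{k\ln(Nu/\delta)/N}$ for a constant $C$. The function $E(N)N^{1/4}$ is decreasing for $N\ge16$. By
Observation~\ref{obs:sum}, a sufficiently large constant multiple of $k\eps^{-2}\log(2ku/(\eps\delta))$ serves as $N^*$. The
running times of the rounds form a geometric series.
\end{proof}

\subsection{Balanced signs}

We now replace the factor $\sqrt g$ in the discrepancy by $\sqrt d$ times logarithmic factors. We first pass to a norm of the
form
\begin{equation}\label{eq:norm}
\|x\|_*=\frac1G\sum_{s=1}^G|\ip{a_s}x|\qquad\text{with}\qquad\frac1G\sum_{s=1}^G\ip{a_s}x^2\le9\|x\|_*^2\quad\text{for all }x\in\RR^d .
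\end{equation}
We use the following standard facts on Gaussian matrices, see \cite{FLM77,Ver18}. Let $0<\eta\le1/8$, let $G$ be a
sufficiently large constant multiple of $\eta^{-2}(d\log(1/\eta)+\log(1/\delta))$, and let $a_1,\dots,a_G$ be independent
standard Gaussian vectors scaled by $\sqrt{\pi/2}$. Then, with probability at least $1-\delta$, all $x$ satisfy
\begin{equation}\label{eq:embed}
e^{-\eta}\|x\|\le\|x\|_*\le e^\eta\|x\|\qquad\text{and}\qquad\frac1G\sum_s\ip{a_s}x^2\le2\pi\|x\|^2 .
\end{equation}
Since $2\pi e^{1/4}<9$, this implies \eqref{eq:norm}. In the rest of this subsection the metric is $\dm(x,y)=\|x-y\|_*$.

\begin{lemma}\label{lem:factor}
Fix a group and let $\ell=\lceil\log_2(2g)\rceil+1$. There are vectors $u_i$, for the indices $i$ of the group, and vectors
$v(q)$, for $q\in\RR^d$, in a Euclidean space of dimension $\Oh(gG)$ such that
\[
f_i(q)=\ip{u_i}{v(q)},\qquad\|u_i\|\le3\tau\sqrt\ell,\qquad\|v(q)\|\le\sqrt{2\ell}.
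\]
The vectors $u_i$ can be computed in time $\Oh(Gg(g+d))$.
\end{lemma}

\begin{proof}
Fix $s$ and write $\alpha_i=\ip{a_s}{x_i}$ and $\beta_i=\ip{a_s}{y_i}$. Let $t_0<\dots<t_r$, with $r<2g$, be the distinct values
among them. If $r=0$, we use zero vectors for this $s$. Otherwise build a balanced binary tree, with at most $\ell$ levels, whose
leaves are the intervals $J_h=[t_{h-1},t_h]$ for $h=1,\dots,r$. Our vectors have one coordinate per node. Let $\chi_h$ be the
indicator vector of the path from the root to $J_h$, so that $\|\chi_h\|\le\sqrt\ell$. Put
\[
u_i^s=\operatorname{sign}(\alpha_i-\beta_i)\sum_{J_h\text{ between }\alpha_i\text{ and }\beta_i}|J_h|\,\chi_h,
\qquad\text{so that}\quad\|u_i^s\|\le|\alpha_i-\beta_i|\sqrt\ell .
\]
For $0\le c\le r$, the leaves to the left of $t_c$ form a disjoint union of at most $\ell$ subtrees, and so do the leaves to its
right. Let $v^s(t_c)$ be $-1$ on the roots of the former, $+1$ on the roots of the latter, and $0$ elsewhere. Then
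$\|v^s(t_c)\|\le\sqrt{2\ell}$. Moreover, $\ip{\chi_h}{v^s(t_c)}$ is the sign of $y-t_c$ for $y$ in the interior of $J_h$. Hence, for
$t=t_c$,
\[
\ip{u_i^s}{v^s(t)}=\int_{\beta_i}^{\alpha_i}\operatorname{sign}(y-t)\,dy=|\alpha_i-t|-|\beta_i-t| .
\]
The right-hand side is linear in $t$ on each $J_h$, and it is constant on either side of $[t_0,t_r]$. We extend $v^s$ to $\RR$ in the
same way. This preserves both the identity and the bound on the norm.

Now concatenate over $s$, setting $u_i=w_iG^{-1/2}(u_i^s)_s$ and $v(q)=G^{-1/2}(v^s(\ip{a_s}q))_s$. Then
$\ip{u_i}{v(q)}=w_i(\|x_i-q\|_*-\|y_i-q\|_*)=f_i(q)$ and $\|v(q)\|^2\le2\ell$. By \eqref{eq:norm},
\[
\|u_i\|^2\le w_i^2\,\ell\cdot\frac1G\sum_s\ip{a_s}{x_i-y_i}^2\le9\,\ell\,w_i^2\|x_i-y_i\|_*^2\le9\ell\tau^2 .
\]
For each $s$, the projections take time $\Oh(gd)$, and each $u_i^s$ is computed bottom-up in time $\Oh(g)$.
\end{proof}

\begin{lemma}\label{lem:vertices}
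For each group there is a set $V$ of at most $(2gG)^d$ points such that, for all signs $\sigma$ and all prefixes $I$ of the group, the
supremum of $|\sum_{i\in I}\sigma_if_i(q)|$ over $q\in\RR^d$ is attained in $V$.
\end{lemma}

\begin{proof}
Let $V$ be the vertex set of the arrangement of the at most $2gG$ hyperplanes $\ip{a_s}{q-x_i}=0$ and $\ip{a_s}{q-y_i}=0$. The vectors
$a_s$ span $\RR^d$, because $\|\cdot\|_*$ is a norm. So every closed cell is a polyhedron that contains no line. The sum is affine and
bounded on each cell, and hence attains its maximum and its minimum on the cell at vertices.
\end{proof}

The set $V$ is only used in the analysis. The signs come from the following walk~\cite{ALS21}. We need its subgaussian form, as used by
Dwivedi and Mackey~\cite{DM21}, and include the short proof.

\algobox{\texttt{balance}(vectors $b_1,\dots,b_g$ of norm at most $1$, parameter $c\ge1$)}{
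\begin{enumerate}\setlength{\itemsep}{0pt}
\item Set $W_0=0$. \textbf{For} $i=1,\dots,g$:
\item \quad \textbf{If} $|\ip{W_{i-1}}{b_i}|>c$, \emph{abort} and choose the remaining signs arbitrarily.
\item \quad Set $\sigma_i=+1$ with probability $\frac12-\frac{\ip{W_{i-1}}{b_i}}{2c}$, and $\sigma_i=-1$ otherwise.
\item \quad Set $W_i=W_{i-1}+\sigma_ib_i$.
\end{enumerate}}

\begin{lemma}\label{lem:walk}
Let $A_i$ be the event that the first $i$ iterations do not abort. For all $v\ne0$ and $t>0$,
\[
\Pr\bigl[A_i\text{ and }|\ip{W_i}v|>t\bigr]\le2\exp\bigl(-t^2/(2c\|v\|^2)\bigr).
\]
\end{lemma}

\begin{proof}
By the Chernoff argument it suffices to show that $\Ex[1_{A_i}e^{\ip{W_i}v}]\le e^{c\|v\|^2/2}$ for all $v$. This is clear for $i=0$. For
$i\ge1$ write $b=b_i$. The event $A_i$ is determined before $\sigma_i$ is drawn, and on this event $\sigma_i$ has conditional mean
$-\ip{W_{i-1}}b/c$. Hoeffding's lemma and $A_i\subseteq A_{i-1}$ give
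\[
\Ex\bigl[1_{A_i}e^{\ip{W_i}v}\bigr]\le e^{\ip bv^2/2}\,\Ex\bigl[1_{A_{i-1}}e^{\ip{W_{i-1}}{v'}}\bigr],\qquad v'=v-\frac{\ip bv}{c}\,b .
\]
Since $\|b\|^2\le1\le c$, we have $c\|v'\|^2\le c\|v\|^2-\ip bv^2$. The claim follows by induction.
\end{proof}

\begin{lemma}\label{lem:balanced}
In time $\Oh(kGg(g+d))$ one can compute signs whose discrepancy on $\RR^d$ is, with probability at least $1-\delta$,
\[
\Oh\Bigl(\log(2g)\cdot\sqrt{\log(n/\delta)\cdot\bigl(d\log(2gG)+\log(n/\delta)\bigr)}\Bigr).
\]
\end{lemma}

\begin{proof}
In each group, run \texttt{balance} on the vectors $b_i=u_i/(3\tau\sqrt\ell)$ with $c=2\ln(4n/\delta)$. By Lemma~\ref{lem:walk} with $v=b_i$,
each of the $n$ iterations aborts with probability at most $2e^{-c/2}=\delta/(2n)$. Next apply Lemma~\ref{lem:walk} with $v=v(q)$ to each of
the $n$ prefixes and each $q$ in the set $V$ of its group, using
\[
t=\sqrt{2\ell}\cdot\sqrt{2c\ln\bigl(4n(2gG)^d/\delta\bigr)} .
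\]
The union of all bad events has probability at most $\delta$. If none occurs, then by Lemmas~\ref{lem:factor} and~\ref{lem:vertices} the
discrepancy is at most $3\sqrt\ell\cdot t$.
\end{proof}

\subsection{Query algorithm}

A sketch has length $m$, so we must evaluate DTW without expanding its runs. Algorithms for two run-length encoded curves are
known~\cite{BGMW24}. In our case only one curve is encoded, and the usual crossing argument gives a short proof.

\begin{lemma}\label{lem:query}
Let $S$ be a curve of length $m$ with $N$ runs, and let $Q$ have $k$ vertices. Then $\dtw(S,Q)$ can be computed with $Nk$ distance evaluations
and $\Oh(Nk\log(2k))$ further time. An optimal traversal can be reported in additional time $\Oh(m+Nk)$.
\end{lemma}

\begin{proof}
Let $F_a(j)$ be the DTW distance between the first $a$ runs and $q_1,\dots,q_j$, with $F_a(0)=\infty$. Let $x^w$ be the $a$-th run and put
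$c_l=\dm(x,q_l)$. A traversal of $x^w$ and $q_j,\dots,q_{j'}$ uses every index $l\in[j,j']$ and has at least $w$ cells. Its least possible cost is
therefore
\[
C(j,j')=\sum_{l=j}^{j'}c_l+\max\{0,\,w-(j'-j+1)\}\cdot\min_{j\le l\le j'}c_l .
\]
After $\Oh(k\log(2k))$ preprocessing for prefix sums and range minima, each value of $C$ is available in constant time. We have $F_1(j')=C(1,j')$,
and for $a\ge2$,
\[
F_a(j')=\min_{j\le j'}\Bigl(\min\{F_{a-1}(j-1),F_{a-1}(j)\}+C(j,j')\Bigr).
\]
Let $j_1<j_2\le j_1'<j_2'$. The grid with the three types of steps is planar, so optimal traversals for $(j_1,j_2')$ and $(j_2,j_1')$ share a cell.
Exchanging their ends shows that $C(j_1,j_1')+C(j_2,j_2')\le C(j_1,j_2')+C(j_2,j_1')$. Consequently the smallest minimizer $j$ in the recurrence is
non-decreasing in $j'$. We find it for the middle value of $j'$ by a scan and recurse on both sides with the restricted ranges of $j$. This takes time
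$\Oh(k\log(2k))$ per run. The stored minimizers determine an optimal traversal.
\end{proof}

\subsection{Results}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Corollary~\ref{cor:random}(ii), with parameters $\eps/2$ and $\delta/3$, gives in time $\Oh(dm)$ an $(\eps/2)$-sketch $P_1$ with $\Oh(kL/\eps^2)$ runs. If
the second term of the minimum is the smaller one, we are done.

Otherwise draw a norm that satisfies \eqref{eq:embed} with $\eta=\eps/8$ and failure probability $\delta/3$. It has $G\in\Oh(dL/\eps^2)$. Continue to call
\texttt{compact} on $P_1$, now in the metric of $\|\cdot\|_*$, with the signs of Lemma~\ref{lem:balanced} and total failure probability $\delta/3$. In these
rounds $g\in\Oh(L/\eps^2)$, and all logarithms in Lemma~\ref{lem:balanced} are in $\Oh(L)$. So one bound $D\in\Oh(\sqrt d\,L^2)$ on the discrepancy holds for
all rounds. Lemma~\ref{lem:round} and Observation~\ref{obs:sum}, with $E(N)=120kD/N$ and $\beta=1$, show that some target $N^*\in\Oh(kD/\eps)$ yields an
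$(\eps/4)$-sketch $S$ of $P_1$ for the norm $\|\cdot\|_*$. By \eqref{eq:embed}, $S$ is an $(\eps/2)$-sketch of $P_1$ for the Euclidean norm. Hence it is an
$\eps$-sketch of $P$.

There are $\Oh(L)$ such rounds, each taking time $\Oh(kGg(g+d))$. The oracle stores an $(\eps/3)$-sketch and answers queries by Lemma~\ref{lem:query}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Let $U$ be the vertex set of $Q$. Compute an $(\eps/3)$-sketch $S$ of $P$ for $U$ by Corollary~\ref{cor:random}(i), and an optimal traversal $T$ of $S$ and
$Q$ by Lemma~\ref{lem:query}. Since $S$ and $P$ have the same length, $T$ is also a traversal of $P$ and $Q$, and
\[
\cost(P,Q,T)\le e^{\eps/3}\dtw(S,Q)\le e^{2\eps/3}\dtw(P,Q)\le(1+\eps)\dtw(P,Q).\qedhere
\]
\end{proof}

\section{A distance oracle for the streaming setting}\label{sec:streaming}

\subsection{Composition properties}

Combining the oracles of~\cite{DPS19} requires a dynamic program over the query. Sketches are combined by writing them one after the other.

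\begin{lemma}\label{lem:concat}
If $S_1$ and $S_2$ are $\eps$-sketches of $P_1$ and $P_2$, then $S_1\circ S_2$ is an $\eps$-sketch of $P_1\circ P_2$.
\end{lemma}

\begin{proof}
Split a traversal of $P_1\circ P_2$ and $Q$ into the cells whose first index belongs to $P_1$ and the remaining cells. Each part is a traversal of $P_1$ or
$P_2$ with a contiguous part of $Q$, which has at most $k$ vertices. Add the two guarantees.
\end{proof}

\subsection{The main algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:stream}]
We use merge-and-reduce~\cite{BS80}. The algorithm keeps a buffer and a stack of curves. Whenever the buffer holds $k$ points, it is pushed as a curve of
level $0$ and emptied. While the two topmost curves have the same level $j-1$, we pop them, apply Theorem~\ref{thm:oracle} to their concatenation with error
$\eps/(2j^2)$, and push the result with level $j$. The $t$-th such call is allowed failure probability $\delta/(2t^2)$.

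With probability at least $1-\delta$ no call ever fails. Then, by Lemma~\ref{lem:concat} and induction, a curve of level $j$ is a sketch of the $2^jk$ points
it represents, with error at most $\sum_{i\le j}\eps/(2i^2)\le\eps$. So the concatenation of the stack and the buffer is an $\eps$-sketch of the stream.

After $m$ points there are $\Oh(L)$ levels, and there have been at most $m/k$ calls. Each stored curve has $k\min\{\sqrt d/\eps,1/\eps^2\}(2L)^{\Oh(1)}$ runs,
so each call takes time $k(2dL/\eps)^{\Oh(1)}$. A call handles its groups one at a time. Beyond space linear in its input, it therefore needs
$(2dL/\eps)^{\Oh(1)}$ words.
\end{proof}

\subsection{Implications}

The same composition answers queries to subcurves.

\begin{corollary}
Let $d$ be constant. A curve $P$ with $m$ vertices can be stored in $\Oh(m\log m)$ space such that, with probability at least $1-1/m$, for all $i\le j$ and all
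$Q$ with at most $k\le m$ vertices, $\dtw((p_i,\dots,p_j),Q)$ can be approximated within $1+\eps$ in time $\Oh(k^2\eps^{-1}\log^4(2m/\eps))$.
\end{corollary}

\begin{proof}
Build a balanced binary tree on $P$. For every node, store an $(\eps/3)$-sketch of its subcurve, computed by Theorem~\ref{thm:oracle} with $\delta=1/(2m^2)$.
Compaction never increases the number of runs, so each level takes space $\Oh(m)$. A subcurve is the concatenation of $\Oh(\log m)$ node subcurves. Apply
Lemmas~\ref{lem:concat} and~\ref{lem:query} to their sketches.
\end{proof}

\section{Lower bounds for short query curves}\label{sec:lower}

In the \emph{indexing problem}, Alice holds $n$ bits and sends one message to Bob, who holds an index and must output the bit at that index with probability at
least $2/3$. The message needs $\Omega(n)$ bits, even with shared randomness~\cite{KNR99}.

\subsection{Dynamic time warping}

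\begin{proof}[Proof of Theorem~\ref{thm:lbdtw}(i)]
Let $h$ be the largest integer with $h2^h\le k/(100\eps)$, and let $t=\lfloor k/(2h)\rfloor-1$. Then $2^h\in\Omega(k/(\eps\log(k/\eps)))$. If $C$ is large enough,
then $t\ge k/(4h)\ge12(h+1)^2$.

\emph{The input.} Alice holds a bit $b_i$ for every odd $i<2^h$. Let $\nu(i)$ be the exponent of the largest power of two that divides $i$. She forms the word
$x=x_1\cdots x_{2^h-1}$, with $x_i=1+b_i$ for odd $i$ and $x_i=\nu(i)+2$ for even $i$, and the curve
\[
P=0,0,x_1,0,0,x_2,\dots,0,0,x_{2^h-1},0,0 .
\]
She sends the oracle for $P$ together with the number $X=\sum_ix_i\le3\cdot2^h$.

\emph{The query.} Bob holds an odd index $i$. His word $y=y_1\cdots y_r$ has three parts. The first lists $e+2$ for the powers $2^e$ in the binary expansion of $i-1$,
in decreasing order. The second is the single letter $2$. The third lists $e+2$ for the powers $2^e$ in the binary expansion of $2^h-(i+1)$, in increasing order. All
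these exponents $e$ are at least $1$. We have $r<2h$, all letters lie in $[2,h+1]$, and consecutive letters differ.

If $a$ is a multiple of $2^{e+1}$, then the first occurrence of the letter $e+2$ after position $a$ is at $a+2^e$. Hence the leftmost embedding of the first part into
$x$ ends at position $i-1$. Since $\nu(2^h-a)=\nu(a)$, the rightmost embedding of the third part starts at position $i+1$. (Empty parts end at $0$ and start at $2^h$.)
So $y$ is a subsequence of $x$ if and only if $b_i=1$. Bob asks the query
\[
Q=0\circ y_1^t\circ0\circ y_2^t\circ\dots\circ0\circ y_r^t\circ0,
\]
which has $r(t+1)+1\le k$ vertices.

\emph{The case $b_i=1$.} Match each run $y_j^t$ to the position of $y_j$ in an embedding of $y$, and match everything else to the zeros of $Q$. This shows that
$\dtw(P,Q)\le X$.

\emph{The case $b_i=0$.} Fix a traversal. Let $J_j$ be the interval of positions of $P$ that are matched to the run $y_j^t$. Let $X_j$ be the sum of the values in $J_j$,
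and let $C_j$ be the cost of the cells that use this run. A position outside all intervals $J_j$ is matched to $0$ and pays at least its value. So the total cost is at
least $X+\sum_j(C_j-X_j)$.

Suppose that $J_j$ contains $a$ nonzero values and $a'$ zeros. Then $a'\ge2(a-1)$, which gives $a'-a\ge(|J_j|-4)/3$. Choose one cell of the run for each position of
$J_j$. These cells cost at least $X_j-ay_j+a'y_j$. Therefore
\[
C_j-X_j\ge y_j\,(|J_j|-4)/3\ge-(h+1).
\]
If every $J_j$ contained the value $y_j$, then $y$ would be a subsequence of $x$, because consecutive letters of $y$ differ. So some $J_j$ does not contain $y_j$. For
this $j$, the run has at least $t-|J_j|$ further cells, each of cost at least $1$, and thus
\[
C_j-X_j\ge y_j\,(|J_j|-4)/3+\max\{0,t-|J_j|\}\ge t/3-4(h+1)/3 .
\]
Altogether, $\dtw(P,Q)\ge X+t/3-(h+1)(2h+4/3)\ge X+t/6$.

Finally, $\eps X\le3\eps2^h\le3k/(100h)<k/(24h)\le t/6$. So Bob recovers $b_i$ by comparing the answer with $(1+\eps)X$. The message has $\Omega(2^h)$ bits, and only
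$h+2$ of them describe $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lbdtw}(ii)]
Take points $o_1,\dots,o_k$ at pairwise distance greater than $2kd+2$, and let $e_1,\dots,e_d$ be the standard basis. For $b\in\{-1,1\}^{k\times d}$, let $P_b$ list the
points $o_j+b_{ji}e_i$ in the lexicographic order of $(j,i)$. Let $Q_b$ have the vertices $o_j+d^{-1/2}\sum_ib_{ji}e_i$ for $j=1,\dots,k$. An optimal traversal of $P_{b'}$
and $Q_b$ matches the points near $o_j$ to the $j$-th query vertex only. With $A_\pm=\sqrt{2\pm2/\sqrt d}$ and the Hamming distance $H$, this gives
\[
\dtw(P_{b'},Q_b)=kd\,A_-+H(b,b')\,(A_+-A_-).
\]
Here $A_-\le\sqrt2$ and $A_+-A_-\ge\sqrt{2/d}$. If $H(b,b')\ge kd/4$, then
\[
\dtw(P_{b'},Q_b)\ge\bigl(1+1/(4\sqrt d)\bigr)\dtw(P_b,Q_b)>(1+\eps)\dtw(P_b,Q_b).
\]
So one memory content cannot answer all queries correctly for both $P_b$ and $P_{b'}$. By the Gilbert--Varshamov bound there are $2^{\Omega(kd)}$ matrices at pairwise
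distance at least $kd/4$. For some fixed random string, a strong oracle is correct on two thirds of them. Hence it uses $\Omega(kd)=\Omega(k/\eps^2)$ bits. The last claim
follows because a run on one of the $2kd$ possible vertices is described by $\Oh(\log(2kd))$ bits.
\end{proof}

\subsection{The discrete Fr\'echet distance}

Let $R\ge3$ be an integer, let $\theta=\pi/R$, and let $\omega(a)=(\cos\theta a,\sin\theta a)$ for integers $a$. For a word $x$ over $\{+,-\}$, let $W(x)$ be the walk on the
integers that starts at $0$ and takes, for each letter, $2R$ unit steps in the direction of that letter. The curve $P_x$ has the vertices $\omega(a)$ for $a$ along $W(x)$. It
makes one full turn around the unit circle per letter. The curve $Q_y$ consists of the origin, the vertices $2\omega(b)$ for $b$ along $W(y)$, and the origin again. It has
$2R|y|+3$ vertices.

\begin{lemma}\label{lem:winding}
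If $y$ is a contiguous subword of $x$, then $\df(P_x,Q_y)\le1$. Otherwise $\df(P_x,Q_y)\ge\sqrt{5+4\cos\theta}\ge3-2\theta^2/3$.
\end{lemma}

\begin{proof}
In the first case, traverse the occurrence of $y$ and the inner vertices of $Q_y$ simultaneously, and match the rest of $P_x$ to the origin. All distances are $1$.

Now suppose that some traversal has all distances below $\sqrt{5+4\cos\theta}$. Consider its part that uses the inner vertices of $Q_y$. It is a sequence of pairs $(a,b)$ in which
$b$ runs through all of $W(y)$ and $a$ runs through a contiguous part of $W(x)$. Since $\|\omega(a)-2\omega(b)\|^2=5-4\cos(\theta(a-b))$, the difference $a-b$ is never $R-1$, $R$ or
$R+1$ modulo $2R$. It changes by at most $2$ in each step. After shifting $W(x)$ by a multiple of $2R$, we therefore have $|a-b|\le R-2$ throughout.

Call the multiples of $2R$ \emph{levels}, and let $\phi(a)$ be the level nearest to $a$, with ties broken upwards. Both walks turn only at levels. So, after repetitions are removed,
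the values $\phi(b)$ list the levels visited by $W(y)$, and the values $\phi(a)$ list consecutive levels visited by $W(x)$.

Call a time a \emph{checkpoint} if $a$ or $b$ is at a level. At every checkpoint, $\phi(a)=\phi(b)$. Every maximal time interval on which $\phi(b)$ is constant contains a checkpoint.
The same holds for $\phi(a)$. Indeed, its first and last intervals contain the first and last time, at which $b$ is at a level, and in every other interval $a$ must reach a level before
it can leave. Thus both lists equal the sequence of values at the checkpoints, with repetitions removed. Taking the signs of consecutive differences shows that $y$ is a contiguous
subword of $x$.

The last inequality follows from $\cos\theta\ge1-\theta^2/2$ and $\sqrt{9-s}\ge3-s/3$ for $0\le s\le9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lbfrechet}]
Let $R=\lceil3/\sqrt\eta\rceil$, so that $2\theta^2/3<\eta$. Let $h$ be the largest integer with $2R(2h+3)+3\le k$. Then $h\in\Omega(k\sqrt\eta)$. Encode $s\in\{+,-\}^h$ by the word
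\[
c(s)=(+,+,-,s_1,-,s_2,\dots,-,s_h,-)
\]
of length $2h+3$. Alice holds a set $Z\subseteq\{+,-\}^h$, which amounts to $2^h$ bits. She concatenates the words $c(s)$ for $s\in Z$ into a word $x$ and sends the oracle for $P_x$.
Two consecutive plus signs occur in $x$ only at the start of a codeword. So $c(s)$ is a contiguous subword of $x$ if and only if $s\in Z$. By Lemma~\ref{lem:winding}, a correct answer
to the query $Q_{c(s)}$ is at most $3-\eta$ if $s\in Z$, and it is greater than $3-\eta$ otherwise. Hence the oracle needs $\Omega(2^h)$ bits.
\end{proof}

\section{Between time warping and the Fr\'echet distance}\label{sec:exponents}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
\emph{Upper bound.} Let the cost of a cell be $\|p_i-q_j\|^z$. We construct an $\eps$-sketch for this cost. This suffices, because taking $z$-th roots only reduces the error and
Lemma~\ref{lem:query} holds for any nonnegative cell costs. Run \texttt{compact} with the weights $w\|x-y\|^z$ and uniform random signs. We follow the proof of Lemma~\ref{lem:round}.
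An uncut window now costs at least $2^{1-z}$ times its weight, so every traversal costs at least $n\tau/2^z$.

For $0<\lambda\le1$, $A=(3z/\lambda)^z$ and $a,b\ge0$ we have
\begin{equation}\label{eq:power}
|a^z-b^z|\le\lambda\min\{a,b\}^z+A\,|a-b|^z .
\end{equation}
Indeed, if $|a-b|\le\lambda\min\{a,b\}/(2z)$, then the first term suffices, since $e^{\lambda/2}-1\le\lambda$. Otherwise $\max\{a,b\}\le(3z/\lambda)|a-b|$, and the second term suffices.

By \eqref{eq:power}, the cut pairs change the cost by at most $2kA\tau$ plus $\lambda$ times the cost of their own cells. An uncut pair $i$ that is matched to $q$ changes the cost by
$\sigma_if_i(q)$, where now $f_i(q)=w_i(\|x_i-q\|^z-\|y_i-q\|^z)$. Let $\tilde f_i(q)$ be $f_i(q)$ truncated to $[-A\tau,A\tau]$. By \eqref{eq:power}, $|f_i(q)-\tilde f_i(q)|$ is at most
$\lambda$ times the cost of the window. So the total change is at most
\[
\lambda\cdot\cost(P,Q,T)+(2k+4kD)A\tau,
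\]
where $D$ bounds $|\sum_{i\in I}\sigma_i\tilde f_i(q)|/(A\tau)$ over all prefixes $I$ of groups and all $q\in\RR^d$.

To bound $D$, round $\tilde f_i(q)/(A\tau)$ down to a multiple of $1/g$. This changes each prefix sum by at most $1$. Within a group, the rounded values are determined by $\Oh(g^2)$
comparisons of some $f_i(q)$ with a constant. After squaring twice, each comparison is determined by the signs of two polynomials in $q$ of degree at most $4z$. A family of $M$
polynomials of degree at most $\Delta$ in $d$ variables has $\Oh(\Delta M)^d$ sign patterns~\cite{PR93}. Hence there are $\Oh(zg^2)^d$ rounded vectors per group. By Hoeffding's
inequality, $D\in\Oh(\sqrt{g\Lambda})$ with probability at least $1-1/N^2$, where $\Lambda=d\ln(zN)$.

The relative error of the round is therefore $\lambda+\Oh\bigl((6z/\lambda)^z\sqrt{k\Lambda/N}\bigr)$. The parameter $\lambda$ is only used in the analysis. We set
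$\lambda=6z(k\Lambda/N)^{1/(2z+2)}$, which makes the error $\Oh(\lambda)$. Observation~\ref{obs:sum} applies with $\beta=1/(4z+4)$ and bounds the total error by
$\Oh\bigl(z^2(k\Lambda/N)^{1/(2z+2)}\bigr)$ at $N=N^*$. For a suitable $N^*=kd\,(2z/\eps)^{\Oh(z)}\log(2kd)$, this is at most $\eps$, and $\lambda\le1$ holds in every round.

\emph{Lower bound.} Use the curves from the proof of Theorem~\ref{thm:lbfrechet} with $R=5$ and $h=\lfloor c\min\{z,k\}\rfloor$, for a small constant $c>0$. The queries have at most $k$
vertices. Every traversal has $\Oh(h2^h)\le1.25^z$ cells, so $\df\le\dtw_z\le1.25\,\df$. By Lemma~\ref{lem:winding}, $\dtw_z$ is at most $1.25$ if $s\in Z$, and it is at least
$\sqrt{5+4\cos(\pi/5)}>2.5$ otherwise. A $2$-approximation separates the two cases, so the oracle needs $\Omega(2^h)$ bits.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AFPY16} P.~K. Agarwal, K.~Fox, J.~Pan, and R.~Ying. Approximating dynamic time warping and edit distance for a pair of point sequences. In \emph{SoCG}, 2016.
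\bibitem{ALS21} R.~Alweiss, Y.~P. Liu, and M.~Sawhney. Discrepancy minimization via a self-balancing walk. In \emph{STOC}, 2021.
\bibitem{BS80} J.~L. Bentley and J.~B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. \emph{J. Algorithms}, 1(4), 1980.
\bibitem{BJWYZ08} S.~Bereg, M.~Jiang, W.~Wang, B.~Yang, and B.~Zhu. Simplifying 3D polygonal chains under the discrete Fr\'echet distance. In \emph{LATIN}, 2008.
\bibitem{Bla26} L.~Blank. Fr\'echet distance in the imbalanced case. arXiv:2602.09551, 2026.
\bibitem{BGMW24} I.~Boneh, S.~Golan, S.~Mozes, and O.~Weimann. \~Optimal dynamic time warping on run-length encoded strings. In \emph{ICALP}, 2024.
\bibitem{BCKWY19} V.~Braverman, M.~Charikar, W.~Kuszmaul, D.~P. Woodruff, and L.~F. Yang. The one-way communication complexity of dynamic time warping distance. In \emph{SoCG}, 2019.
\bibitem{BC18} K.~Bringmann and B.~R. Chaudhury. Sketching, streaming, and fine-grained complexity of (weighted) LCS. arXiv:1810.01238, 2018.
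\bibitem{BK15} K.~Bringmann and M.~K\"unnemann. Quadratic conditional lower bounds for string problems and dynamic time warping. In \emph{FOCS}, 2015.
\bibitem{CM96} B.~Chazelle and J.~Matou\v{s}ek. On linear-time deterministic algorithms for optimization problems in fixed dimension. \emph{J. Algorithms}, 21(3), 1996.
\bibitem{CKPR24} J.~Conradi, B.~Kolbe, I.~Psarros, and D.~Rohde. Fast approximations and coresets for $(k,\ell)$-median under dynamic time warping. In \emph{SoCG}, 2024.
\bibitem{DHPS25} A.~Driemel, J.~H\"ockendorff, I.~Psarros, and C.~Sohler. A near-linear time approximation scheme for $(k,\ell)$-median clustering under discrete Fr\'echet distance. arXiv:2508.07008, 2025.
\bibitem{DP20} A.~Driemel and I.~Psarros. $(2+\eps)$-ANN for time series under the Fr\'echet distance. arXiv preprint, 2020.
\bibitem{DPS19} A.~Driemel, I.~Psarros, and M.~Schmidt. Sublinear data structures for short Fr\'echet queries. arXiv:1907.04420, 2019.
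\bibitem{DM21} R.~Dwivedi and L.~Mackey. Kernel thinning. In \emph{COLT}, 2021.
\bibitem{FLM77} T.~Figiel, J.~Lindenstrauss, and V.~D. Milman. The dimension of almost spherical sections of convex bodies. \emph{Acta Math.}, 139, 1977.
\bibitem{FF23} A.~Filtser and O.~Filtser. Static and streaming data structures for Fr\'echet distance queries. In \emph{SODA}, 2021. arXiv:2007.10898.
\bibitem{HHHW23} L.~Huang, R.~Huang, Z.~Huang, and X.~Wu. On coresets for clustering in small dimensional Euclidean spaces. arXiv:2302.13737, 2023.
\bibitem{KNR99} I.~Kremer, N.~Nisan, and D.~Ron. On randomized one-round communication complexity. \emph{Comput. Complexity}, 8(1), 1999.
\bibitem{Kus19} W.~Kuszmaul. Dynamic time warping in strongly subquadratic time: Algorithms for the low-distance regime and approximate evaluation. In \emph{ICALP}, 2019.
\bibitem{PT20} J.~M. Phillips and W.~M. Tai. Near-optimal coresets of kernel density estimates. \emph{Discrete Comput. Geom.}, 63, 2020.
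\bibitem{PR93} R.~Pollack and M.-F. Roy. On the number of cells defined by a set of polynomials. \emph{C. R. Acad. Sci. Paris}, 316, 1993.
\bibitem{RVFFR14} G.~Rosman, M.~Volkov, D.~Feldman, J.~W. Fisher~III, and D.~Rus. Coresets for $k$-segmentation of streaming data. In \emph{NIPS}, 2014.
\bibitem{Ver18} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem{Wan26} J.~Wang. Fine-grained hardness of approximating dynamic time warping. arXiv:2610.09233, 2026.
\end{thebibliography}

\end{document}
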